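# Stability of complement value problems for $p$-Lévy operators on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlocal-to-local limit of Dirichlet and Neumann complement value problems for radial $p$-Lévy operators, $1<p<\infty$, on an arbitrary open set $\Omega\subset\mathbb R^d$. In the presence of an absorption term, the Neumann solutions converge in energy to the solution of the $p$-Laplace problem posed in the closure of $C_c^\infty(\mathbb R^d)$ in $W^{1,p}(\Omega)$. Hence the classical Neumann problem is recovered exactly when this closure is all of $W^{1,p}(\Omega)$. Without absorption one needs a robust Poincaré inequality. For unimodal kernels, including those of the fractional $p$-Laplacian, we prove that this inequality is equivalent to its local counterpart on every open set of finite measure, and that the same is true of compactness. Counterexamples show that neither radiality nor unimodality can be omitted.

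**Contents.** 1. Introduction. 2. Basic concepts and notations. 3. Transition from nonlocal to local. 4. Robust Poincaré and Poincaré–Friedrichs inequalities. 5. Convergence of weak solutions. 6. Counterexamples.

## 1. Introduction

Let $1<p<\infty$ and $\psi(t)=|t|^{p-2}t$, and let $\Omega\subset\mathbb R^d$, $d\ge1$, be a nonempty open set. We consider the $p$-Lévy operators and nonlocal normal derivatives
$$
L_\varepsilon u(x)=2\,\mathrm{p.v.}\!\int_{\mathbb R^d}\psi(u(x)-u(y))\nu_\varepsilon(x-y)\,dy,\qquad
\mathcal N_\varepsilon u(y)=2\int_\Omega\psi(u(y)-u(x))\nu_\varepsilon(x-y)\,dx,
$$
whose even kernels $\nu_\varepsilon\ge0$ satisfy
$$
\int_{\mathbb R^d}(1\wedge|h|^p)\nu_\varepsilon(h)\,dh=1,\qquad \lim_{\varepsilon\to0}\int_{|h|>\delta}\nu_\varepsilon(h)\,dh=0\quad\text{for all }\delta>0. \tag{L}
$$
For $\lambda\ge0$, the Dirichlet ($\tau=0$) and Neumann ($\tau=1$) complement value problems are
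$$
L_\varepsilon u+\lambda\psi(u)=f\ \text{ in }\Omega,\qquad \tau\mathcal N_\varepsilon u+(1-\tau)u=g\ \text{ on }\Omega^c. \tag{$P_{\varepsilon,\tau}$}
$$
For radial kernels their local counterparts are
$$
-K_{d,p}\Delta_pu+\lambda\psi(u)=f\ \text{ in }\Omega,\qquad \tau K_{d,p}|\nabla u|^{p-2}\partial_nu+(1-\tau)u=g\ \text{ on }\partial\Omega, \tag{$P_\tau$}
$$
where $K_{d,p}$ is the mean of $|\theta_1|^p$ over the unit sphere. The prototype is $\nu_\varepsilon(h)=p\varepsilon(1-\varepsilon)|\mathbb S^{d-1}|^{-1}|h|^{-d-(1-\varepsilon)p}$, which gives a multiple of the fractional $p$-Laplacian of order $s=1-\varepsilon$.

For radial kernels and $\lambda=0$, Foghem [F1, Section 11] proved $L^p$-convergence of the solutions of $(P_{\varepsilon,\tau})$ to those of $(P_\tau)$. His Neumann theorem concerns bounded connected Lipschitz sets, and his Dirichlet theorem concerns sets with continuous boundary. In [F2] he obtained convergence in the energy norm for much more general data. Those results are phrased through a $W^{1,p}(\mathbb R^d)$-extension of the limit and the trace space $W^{1-1/p,p}(\partial\Omega)$, so they also presuppose some regularity of $\Omega$.

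Our purpose is to find the limit when nothing is assumed on $\Omega$, and to decide exactly when it solves $(P_\tau)$. The answer involves the closed subspaces
$$
W_0^{1,p}(\Omega)\subset Y\subset H\subset W:=W^{1,p}(\Omega).
$$
Here $H$ is the closure in $W$ of the restrictions of $C_c^\infty(\mathbb R^d)$, and $Y$ consists of the functions whose zero extension lies in $W^{1,p}(\mathbb R^d)$.

We call the Neumann problem **stable** if, for $g=0$ and every $f\in L^{p'}(\Omega)$, the local problem has a weak solution $u\in W$, the nonlocal problem has a weak solution $u_\varepsilon$ for small $\varepsilon$, and $u_\varepsilon\to u$ in $L^p(\Omega)$. If $\lambda=0$, we assume $|\Omega|<\infty$ and take sources and solutions with mean zero. The problem is **completely stable** if the same holds when the nonlocal problems have sources $f_\varepsilon\rightharpoonup f$ in $L^{p'}(\Omega)$. Stability of the Dirichlet problem is defined with $W^{1,p}_0(\Omega)$ in place of $W$, and with no condition on means.

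**Theorem 1.1.** *Let $\Omega$ be any open set, let the kernels be radial, and let $\lambda>0$, $f\in L^{p'}(\Omega)$, $g=0$. Put $V=H$ if $\tau=1$ and $V=Y$ if $\tau=0$. The weak solutions of $(P_{\varepsilon,\tau})$ converge strongly to the unique $u\in V$ such that*
$$
K_{d,p}\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla v+\lambda\int_\Omega\psi(u)v=\int_\Omega fv\qquad\text{for all }v\in V.
$$
*The Neumann problem is stable if and only if $H=W$. The Dirichlet problem is stable if and only if $Y=W^{1,p}_0(\Omega)$.*

Strong convergence (Definition 3.2) includes convergence in $L^p(\Omega)$ and convergence of the energies. When $u$ has a $W^{1,p}(\mathbb R^d)$-extension, it is the energy-norm convergence of [F2].

For the Neumann problem with $\lambda=0$ we use one of the following conditions.

- **(A1)** The kernels are *unimodal*: they are radial, and $\nu_\varepsilon(h)\le\Lambda\nu_\varepsilon(k)$ for $|k|\le|h|$, with $\Lambda$ independent of $\varepsilon$.
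- **(A2)** The kernels are radial, $d\ge2$, and $|B_r(x)\cap\Omega|\ge cr^d$ for some $c>0$ and all $x\in\Omega$, $0<r\le1$.
- **(A3)** The kernels are radial, $d\ge2$, and $\Omega$ is bounded with continuous boundary.

Condition (A1) holds for the fractional kernels and imposes nothing on $\Omega$.

**Theorem 1.2.** *Let $\lambda=0$ and $|\Omega|<\infty$, and assume one of (A1)–(A3). The Neumann problem is stable if and only if $H=W$ and the Poincaré inequality holds in $W$. It is completely stable if and only if, in addition, the embedding $W\hookrightarrow L^p(\Omega)$ is compact.*

In particular, for $d\ge2$ and all radial kernels, complete stability holds on two classes of bounded connected open sets.

- Sets with continuous boundary, including arbitrary cusps. For these, $H=W$ by [AF, Theorem 3.22], and compactness is part of Theorem 4.3.
- $W^{1,p}$-extension domains, since these satisfy the measure condition in (A2) [HKT].

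We also obtain the following results.

(a) Theorem 5.1 allows inhomogeneous complement data and gives a necessary and sufficient condition on the right-hand sides for strong convergence. It covers non-radial kernels in the Dirichlet case, and in the Neumann case whenever $H=W$.

(b) Theorem 5.4 characterizes stability for all radial kernels, without (A1)–(A3), through a robust Poincaré inequality.

(c) For $d\ge2$, Theorem 4.2 identifies the open sets on which the robust Poincaré–Friedrichs inequality holds for every radial family.

(d) It is natural to expect Theorem 1.2 to hold for all radial kernels on all sets of finite measure. Counterexamples 6.2 and 6.3 disprove this in every dimension. Counterexample 6.1 shows that the identification of $H$ needs radiality.

We do not treat regional or Robin problems.

We turn to related work. The operator $\mathcal N_\varepsilon$ comes from [DRV], and convergence of linear Neumann problems is studied in [FK, GH]. The regional Dirichlet problem on Lipschitz sets is treated in [F3]. The basic convergence and compactness theorems for the energies are those of [BBM, P1, P2]; for non-radial kernels on $\mathbb R^d$ see also [DDP, GS]. On arbitrary open sets, [DD, LW] recover the local energy by keeping only the interactions with $|x-y|$ smaller than a fraction of $\operatorname{dist}(x,\partial\Omega)$. That modification removes the interaction with $\Omega^c$, which is what produces the space $H$ here.

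Our main tool is a mollifier whose gradient is a multiple of $|h|^{p-2}h\,\nu_\varepsilon(h)$. The fact that radial nonlocal gradients are gradients of convolutions is known [BCM, BMS]. We use it pointwise, where it controls a globally Lipschitz function up to $\partial\Omega$ without any extension operator. Convergence in varying spaces is modelled on [KS]. The passage from convergence of forms to convergence in energy follows the scheme of [F1, F2].

Section 2 fixes the setting, and Section 3 identifies the limit space. Section 4 contains the robust inequalities. The main theorems are proved in Section 5, and the counterexamples are given in Section 6.

## 2. Basic concepts and notations

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $u_\Omega$ for the mean over $\Omega$, and $T_Mt=\max(-M,\min(M,t))$. Constants $C$ do not depend on $\varepsilon$, which is always small and may run through a sequence.

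### 2.1. Kernels

Throughout, $(\nu_\varepsilon)$ satisfies (L), and we assume that
$$
\Phi(\xi):=\lim_{\varepsilon\to0}\int_{B_1}|\xi\cdot h|^p\nu_\varepsilon(h)\,dh\quad\text{exists and is positive for }\xi\ne0.
$$
For radial kernels this is automatic, with $\Phi(\xi)=K_{d,p}|\xi|^p$. In general $\Phi(\xi)=\int_{\mathbb S^{d-1}}|\xi\cdot\theta|^pd\mu(\theta)$, where $\mu$ is any weak limit point of the images of $1_{B_1}|h|^p\nu_\varepsilon\,dh$ under $h\mapsto h/|h|$. Thus $\Phi$ is convex, of class $C^1$, and comparable to $|\xi|^p$.

By (L) we can choose $0<a_\varepsilon<r_\varepsilon<1$ with $r_\varepsilon\to0$ such that
$$
m_\varepsilon:=\int_{A_\varepsilon}|h|^p\nu_\varepsilon(h)\,dh\to1,\qquad A_\varepsilon=\{a_\varepsilon<|h|<r_\varepsilon\}.
$$
We assume $m_\varepsilon\ge\frac12$ and introduce the probability measure $d\pi_\varepsilon=m_\varepsilon^{-1}1_{A_\varepsilon}|h|^p\nu_\varepsilon(h)\,dh$.

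### 2.2. Energy forms and function spaces

The nonlocal and local forms are
$$
\mathcal E^\varepsilon(u,v)=\iint_{(\Omega^c\times\Omega^c)^c}\psi(u(x)-u(y))(v(x)-v(y))\nu_\varepsilon(x-y)\,dy\,dx,
$$
$$
\mathcal E^0(u,v)=\int_\Omega\int_{\mathbb S^{d-1}}\psi(\nabla u\cdot\theta)\,\nabla v\cdot\theta\,d\mu(\theta)\,dx=\frac1p\int_\Omega\nabla\Phi(\nabla u)\cdot\nabla v\,dx.
$$
For $\varepsilon\ge0$ put $\mathcal E^\varepsilon(u)=\mathcal E^\varepsilon(u,u)$ and $\|u\|_\varepsilon^p=\|u\|_p^p+\mathcal E^\varepsilon(u)$. We also use
$$
G_\varepsilon u(x)=\Big(\int_{\mathbb R^d}|u(x+h)-u(x)|^p\nu_\varepsilon(h)\,dh\Big)^{1/p},\qquad D_u(h)=\|u(\cdot+h)-u\|_p .
$$
By Fubini's theorem and symmetry,
$$
\int_{\mathbb R^d} D_u^p\,\nu_\varepsilon\,dh=\|G_\varepsilon u\|_p^p\le\mathcal E^\varepsilon(u)\le2\|G_\varepsilon u\|_p^p. \tag{2.1}
$$

Let $X_\varepsilon$ be the space of measurable $u:\mathbb R^d\to\mathbb R$ with $\|u\|_\varepsilon<\infty$. Let $Y_\varepsilon$ be the subspace of functions vanishing a.e. on $\Omega^c$. These are the spaces $W^p_{\nu_\varepsilon}(\Omega|\mathbb R^d)$ and $W^p_{\nu_\varepsilon,\Omega}(\Omega|\mathbb R^d)$ of [F1]. We identify $u$ and $v$ when $\|u-v\|_\varepsilon=0$.

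Both spaces are complete. Indeed, put $\omega(y)=\int_\Omega1\wedge\nu_\varepsilon(x-y)\,dx$. Since $1\wedge\nu_\varepsilon$ is integrable, $\|\cdot\|_\varepsilon$ controls the norm of $L^p(\omega\,dy)$ for fixed $\varepsilon$. A Cauchy sequence therefore has a subsequence converging a.e. on $\Omega\cup\{\omega>0\}$. The values elsewhere do not affect the norm, so Fatou's lemma gives completeness. Both spaces embed isometrically in an $L^p$-space and are thus reflexive.

We shall use two simple facts. First, $\mathcal E^\varepsilon(T_Mu)\le\mathcal E^\varepsilon(u)$. Second, by a cut-off argument, $H$ contains every element of $W$ that is the restriction of a bounded Lipschitz function on $\mathbb R^d$.

### 2.3. Elementary estimates

Every form considered below has the shape $Q(u,v)=\int\psi(Ju)Jv\,dm$ with $J$ linear. Write $Q(u)=Q(u,u)$ and $\vartheta=\min(1,p/2)$. The standard pointwise inequalities for $\psi$ (see [F1, Appendix A]) and Hölder's inequality give, for $0<t\le1$,
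$$
0\le Q(u+tv)-Q(u)-pt\,Q(u,v)\le C_p\,t^{\min(p,2)}\big(Q(u)+Q(v)\big), \tag{2.2}
$$
$$
Q(u-w)\le C_p\big(Q(u,u-w)-Q(w,u-w)\big)^{\vartheta}\big(Q(u)+Q(w)\big)^{1-\vartheta}. \tag{2.3}
$$

## 3. Transition from nonlocal to local

In this section $\Omega$ is an arbitrary open set.

### 3.1. Convergence of forms

**Lemma 3.1.** *If $\varphi\in W^{1,p}(\mathbb R^d)$, then $\varphi\in X_\varepsilon$ and $\mathcal E^\varepsilon(\varphi)\to\mathcal E^0(\varphi)$.*

*Proof.* We have $\mathcal E^\varepsilon(\varphi)=\int I(h)\nu_\varepsilon(h)\,dh$, where
$$
I(h)=\int_{\Omega\cup(\Omega-h)}|\varphi(x+h)-\varphi(x)|^pdx\le C(1\wedge|h|^p).
$$
As $h\to0$, the function $\varphi(\cdot+h)-\varphi-\nabla\varphi\cdot h$ is $o(|h|)$ in $L^p(\mathbb R^d)$, and $1_{\Omega-h}\to1_\Omega$ locally in measure. Hence $I(h)=\int_\Omega|\nabla\varphi\cdot h|^pdx+o(|h|^p)$. The claim follows from (L), the definition of $\Phi$ and dominated convergence. ∎

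**Definition 3.2.** Let $u_\varepsilon\in X_\varepsilon$.

- We say that $u_\varepsilon\to u$ *weakly* if $\limsup\|u_\varepsilon\|_\varepsilon<\infty$ and $u_\varepsilon\rightharpoonup u$ in $L^p(\Omega)$.
- We say that $u_\varepsilon\to u\in W$ *strongly* if for every $\eta>0$ there is $\varphi\in W^{1,p}(\mathbb R^d)$ with $\|u-\varphi\|_0<\eta$ and $\limsup\|u_\varepsilon-\varphi\|_\varepsilon<\eta$.

Strong convergence is preserved by linear combinations. By Lemma 3.1 and the triangle inequality, it implies that $u\in H$, that $u_\varepsilon\to u$ in $L^p(\Omega)$, and that $\mathcal E^\varepsilon(u_\varepsilon)\to\mathcal E^0(u)$. If $u$ has an extension $\bar u\in W^{1,p}(\mathbb R^d)$, strong convergence is therefore equivalent to $\|u_\varepsilon-\bar u\|_\varepsilon\to0$.

The lower bound below is the mollification argument of [P2].

**Lemma 3.3.** *If $u_\varepsilon\to u$ weakly, then $u\in W$ and $\mathcal E^0(u)\le\liminf\mathcal E^\varepsilon(u_\varepsilon)$.*

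*Proof.* Let $U\Subset\Omega$ and $0<3\delta<\min(1,\operatorname{dist}(U,\Omega^c))$. Let $\rho$ be a standard mollifier supported in $B_\delta$, and put $w_\varepsilon=\rho*(1_\Omega u_\varepsilon)$ and $w=\rho*(1_\Omega u)$. Then $(w_\varepsilon)$ is bounded in $C^2_b(\mathbb R^d)$ and $\nabla w_\varepsilon\to\nabla w$ pointwise. Jensen's inequality gives
$$
\int_{B_\delta}\int_U|w_\varepsilon(x+h)-w_\varepsilon(x)|^p\,dx\,\nu_\varepsilon(h)\,dh\le\mathcal E^\varepsilon(u_\varepsilon).
$$
By Taylor's formula and (L), the left side tends to $\int_U\Phi(\nabla w)$. Let $\delta\to0$, and then let $U$ exhaust $\Omega$. Since $p>1$ and $\Phi$ is convex and comparable to $|\xi|^p$, the claim follows. ∎

**Lemma 3.4.**

*(i) Every $u\in H$ is a strong limit. If $\varphi_k\in W^{1,p}(\mathbb R^d)$ and $\varphi_k\to u$ in $W$, the approximating family can be chosen among the $\varphi_k$.*

*(ii) If $u_\varepsilon\to u$ strongly and $v_\varepsilon\to v$ weakly, then $\mathcal E^\varepsilon(u_\varepsilon,v_\varepsilon)\to\mathcal E^0(u,v)$.*

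*Proof.* (i) By Lemma 3.1, choose $\varepsilon_k\downarrow0$ such that $\|\varphi_k-\varphi_j\|_\varepsilon\le\|\varphi_k-\varphi_j\|_0+1/k$ for $j\le k$ and $\varepsilon\le\varepsilon_k$. Put $u_\varepsilon=\varphi_k$ for $\varepsilon_{k+1}<\varepsilon\le\varepsilon_k$. Then $\limsup\|u_\varepsilon-\varphi_j\|_\varepsilon\le\|u-\varphi_j\|_0$ for every $j$.

(ii) By (2.2) and Lemma 3.3, for $0<t\le1$,
$$
\mathcal E^0(u)+pt\,\mathcal E^0(u,v)\le\liminf\mathcal E^\varepsilon(u_\varepsilon+tv_\varepsilon)\le\mathcal E^0(u)+pt\liminf\mathcal E^\varepsilon(u_\varepsilon,v_\varepsilon)+Ct^{\min(p,2)}.
$$
Letting $t\to0$ gives $\mathcal E^0(u,v)\le\liminf\mathcal E^\varepsilon(u_\varepsilon,v_\varepsilon)$. Apply this also to $-v_\varepsilon$. ∎

### 3.2. The limit space

For radial kernels define
$$
\phi_\varepsilon(h)=\int\frac{1_{B_{|k|}}(h)}{|B_{|k|}|}\,d\pi_\varepsilon(k)=\frac d{m_\varepsilon}\int_{|h|}^\infty t^{p-1}\nu_\varepsilon(t)1_{(a_\varepsilon,r_\varepsilon)}(t)\,dt .
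$$
This is an even probability density supported in $\overline B_{r_\varepsilon}$.

**Lemma 3.5.** *Let the kernels be radial, let $u\in X_\varepsilon$ be bounded, and put $v=\phi_\varepsilon*u$. Then $v$ is bounded and Lipschitz on $\mathbb R^d$, and*
$$
|\nabla v|\le2d\,G_\varepsilon u. \tag{3.1}
$$
*If the kernels are unimodal, then also*
$$
|u-v|\le Cr_\varepsilon G_\varepsilon u. \tag{3.2}
$$

*Proof.* The profile of $\phi_\varepsilon$ is absolutely continuous and constant near $0$. Hence $\phi_\varepsilon\in W^{1,1}(\mathbb R^d)$, with
$$
\nabla\phi_\varepsilon(h)=-\frac d{m_\varepsilon}|h|^{p-2}h\,\nu_\varepsilon(h)1_{A_\varepsilon}(h).
$$
So $v\in C_b^1(\mathbb R^d)$. Since $\nabla\phi_\varepsilon$ is odd,
$$
\nabla v(x)=d\int\frac{u(x+h)-u(x)}{|h|}\,\frac h{|h|}\,d\pi_\varepsilon(h).
$$
Jensen's inequality gives $|\nabla v|^p\le d^pm_\varepsilon^{-1}(G_\varepsilon u)^p$, which implies (3.1).

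In the unimodal case $\phi_\varepsilon\le2d\Lambda r_\varepsilon^p\nu_\varepsilon$. Thus (3.2) follows from $|u(x)-v(x)|^p\le\int|u(x+h)-u(x)|^p\phi_\varepsilon(h)\,dh$. ∎

Although $v$ is defined on all of $\mathbb R^d$, estimates (3.1) and (2.1) bound its gradient on all of $\Omega$ by $\mathcal E^\varepsilon(u)$.

**Theorem 3.6.** *For radial kernels and any open set $\Omega$, every weak limit belongs to $H$.*

Together with Lemmas 3.3 and 3.4(i), this says that $\mathcal E^\varepsilon$ converges in the sense of Mosco to the functional equal to $K_{d,p}\|\nabla u\|_p^p$ on $H$ and to $+\infty$ elsewhere.

*Proof.* Let $u_\varepsilon\to u$ weakly along a sequence. After truncating $u_\varepsilon$ at a high level depending on $\varepsilon$, we may assume that each $u_\varepsilon$ is bounded. Put $v_\varepsilon=\phi_\varepsilon*u_\varepsilon$. By (3.1) and (2.1), $\|\nabla v_\varepsilon\|_p\le C$.

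For $U\Subset\Omega$ and small $\varepsilon$ we have $\|v_\varepsilon\|_{L^p(U)}\le\|u_\varepsilon\|_p$. For $\zeta\in C_c^\infty(\Omega)$ we have $\int v_\varepsilon\zeta=\int u_\varepsilon(\phi_\varepsilon*\zeta)\to\int u\zeta$. Rellich's theorem on balls now gives $v_\varepsilon\to u$ in $L^p_{\rm loc}(\Omega)$.

Fix $M>0$ and $\chi\in C_c^\infty(\mathbb R^d)$. The functions $\chi T_Mv_\varepsilon$ are Lipschitz on $\mathbb R^d$ with compact support, so they belong to $H$. They are bounded in $W$ and converge to $\chi T_Mu$ in $L^p_{\rm loc}(\Omega)$. Since $H$ is weakly closed, $\chi T_Mu\in H$.

Finally, $u\in W$ by Lemma 3.3. Hence $\chi(\cdot/M)T_Mu\to u$ in $W$ as $M\to\infty$, provided $\chi=1$ near $0$. Thus $u\in H$. ∎

## 4. Robust Poincaré and Poincaré–Friedrichs inequalities

The next proposition transfers estimates from $H$ to $X_\varepsilon$. In case (A2) we join points of $\Omega$ by two jumps of equal length. A related use of spheres appears in [P1].

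**Proposition 4.1.** *Assume (A1) or (A2). For every $u\in X_\varepsilon$ there is $v\in H$ such that*
$$
\|\nabla v\|_p^p+r_\varepsilon^{-p}\|u-v\|_p^p\le C\,\mathcal E^\varepsilon(u). \tag{4.1}
$$

*Proof.* It suffices to treat bounded $u$. The general case follows by applying the result to $T_Mu$ and taking a weak limit in $H$ as $M\to\infty$. Under (A1), Lemma 3.5 gives the claim.

Assume (A2). Let $\sigma_r$ be the uniform probability measure on $\partial B_r$, and put $E(r)=\int D_u^p\,d\sigma_r$. By (2.1), $\int|k|^{-p}E(|k|)\,d\pi_\varepsilon(k)\le2\mathcal E^\varepsilon(u)$. So there is $r\in(0,r_\varepsilon)$ with $E(r)\le2r^p\mathcal E^\varepsilon(u)$.

If $z=h-h'$, then $x+h=(x+z)+h'$. Consequently
$$
\|u(\cdot+z)-u\|_{L^p(\Omega\cap(\Omega-z))}\le D_u(h)+D_u(h'). \tag{4.2}
$$
Take $h,h'$ independent with law $\sigma_r$. Since $d\ge2$, the law of $z$ has density $c_dr^{-d}|z/r|^{-1}(4-|z/r|^2)^{(d-3)/2}$ on $B_{2r}$. This density is at least $c_d'r^{-d}$ on $B_r$. Averaging the $p$-th power of (4.2) yields
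$$
r^{-d}\int_\Omega\int_{\Omega\cap B_r(x)}|u(y)-u(x)|^p\,dy\,dx\le Cr^p\mathcal E^\varepsilon(u). \tag{4.3}
$$

Choose $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Put $\eta_r=\eta(\cdot/r)$ and $N=\eta_r*1_\Omega$. By (A2), $N\ge c_1r^d$ on $\Omega$, where $c_1=2^{-d}c$. The function
$$
v=\frac{\eta_r*(1_\Omega u)}{\max(N,c_1r^d)}
$$
is bounded and Lipschitz on $\mathbb R^d$. For $x\in\Omega$, the value $v(x)$ is a weighted mean of $u$ over $\Omega\cap B_r(x)$, and
$$
\nabla v(x)=N(x)^{-1}\int_\Omega(u(y)-v(x))\nabla\eta_r(x-y)\,dy.
$$
Therefore
$$
|v(x)-u(x)|^p+r^p|\nabla v(x)|^p\le Cr^{-d}\int_{\Omega\cap B_r(x)}|u(y)-u(x)|^pdy.
$$
Integration and (4.3) give (4.1). In particular $v\in W$, so $v\in H$. ∎

### 4.1. Robust Poincaré–Friedrichs inequality

We consider the estimate
$$
\|u\|_p^p\le C\,\mathcal E^\varepsilon(u)\qquad\text{for all }u\in Y_\varepsilon\text{ and all small }\varepsilon. \tag{RF}
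$$
We say that $\Omega^c$ is *thick* if there are $R,\gamma>0$ with $|B_R(x)\setminus\Omega|\ge\gamma$ for all $x\in\mathbb R^d$. This holds when $\Omega$ has finite measure or is bounded in one direction, the two cases considered in [F1].

**Theorem 4.2.**

*(i) If $\Omega$ is bounded in one direction, then (RF) holds.*

*(ii) Let the kernels be unimodal, or radial with $d\ge2$. If $\Omega^c$ is thick, then (RF) holds. If $|\Omega|<\infty$, every weakly convergent sequence $u_\varepsilon\in Y_\varepsilon$ converges in $L^p(\Omega)$.*

*(iii) If the kernels are integrable and (RF) holds, then $\Omega^c$ is thick.*

*Proof.* For $u\in Y_\varepsilon$ put $\delta_u(h)=\|u(\cdot+h)-u\|_{L^p(\mathbb R^d)}$. Then $\int\delta_u^p\,\nu_\varepsilon\,dh=\mathcal E^\varepsilon(u)$, so the energies for $\Omega$ and for $\mathbb R^d$ agree on $Y_\varepsilon$.

(i) Let $\Omega\subset\{|x\cdot e|<R\}$ with $|e|=1$. For small $\varepsilon$ we have $\int_{B_1}|h\cdot e|^p\nu_\varepsilon\ge\Phi(e)/2$. Hence some $h\in B_1$ with $h\cdot e\ne0$ satisfies $\delta_u(h)\le C|h\cdot e|\,\mathcal E^\varepsilon(u)^{1/p}$. Choose an integer $n$ with $2R\le n|h\cdot e|\le2R+1$. Then
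$$
\|u\|_p\le\delta_u(nh)\le n\delta_u(h)\le C\mathcal E^\varepsilon(u)^{1/p}.
$$

(ii) Proposition 4.1 applies with $\mathbb R^d$ in place of $\Omega$. It gives $v\in W^{1,p}(\mathbb R^d)$ satisfying (4.1) on $\mathbb R^d$, and hence $\delta_u(z)\le C(|z|+r_\varepsilon)\mathcal E^\varepsilon(u)^{1/p}$. Thickness gives $\gamma\|u\|_p^p\le\int_{B_R}\delta_u(z)^pdz$, which proves (RF).

The second assertion follows from (4.1). Indeed, the restriction $W^{1,p}(\mathbb R^d)\to L^p(\Omega)$ is compact when $|\Omega|<\infty$, by the Rellich and Sobolev theorems.

(iii) Suppose that $\Omega^c$ is not thick, and fix $\varepsilon$. For every $R$ choose $x_R$ with $|B_R(x_R)\setminus\Omega|\le1$. Let $0\ne\zeta\in C_c^\infty(B_1)$ and $\zeta_R=R^{-d/p}\zeta((\cdot-x_R)/R)$.

As $R\to\infty$, the energy of $\zeta_R$ on $\mathbb R^d$ tends to zero by dominated convergence. Also $1_{\Omega^c}\zeta_R\to0$ in $L^p(\mathbb R^d)$, so its energy tends to zero because $\nu_\varepsilon$ is integrable. Thus $\mathcal E^\varepsilon(1_\Omega\zeta_R)\to0$ while $\|1_\Omega\zeta_R\|_p\to\|\zeta\|_{L^p(\mathbb R^d)}$. So (RF) fails. ∎

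### 4.2. Robust Poincaré inequality and compactness

For $|\Omega|<\infty$ we compare the inequalities
$$
\|u-u_\Omega\|_p^p\le C\,\mathcal E^0(u)\qquad\text{for all }u\in H, \tag{P}
$$
$$
\|u-u_\Omega\|_p^p\le C\,\mathcal E^\varepsilon(u)\qquad\text{for all }u\in X_\varepsilon\text{ and all small }\varepsilon. \tag{RP}
$$
We say that *asymptotic compactness* **(AC)** holds if every weakly convergent sequence $u_{\varepsilon_n}\in X_{\varepsilon_n}$, $\varepsilon_n\to0$, converges in $L^p(\Omega)$.

**Theorem 4.3.** *Let $|\Omega|<\infty$ and assume one of (A1)–(A3). Then (RP) is equivalent to (P), and (AC) is equivalent to compactness of the embedding $H\hookrightarrow L^p(\Omega)$. Under (A3), property (AC) always holds.*

*Proof.* **From nonlocal to local.** Lemma 3.1 and density show that (RP) implies (P). Now assume (AC), and let $\varphi_n\in C_c^\infty(\mathbb R^d)$ be bounded in $W$. Choose $\varepsilon_n\to0$ with $\|\varphi_n\|_{\varepsilon_n}\le\|\varphi_n\|_0+1$. A subsequence converges weakly, hence in $L^p(\Omega)$. By density, the embedding of $H$ is compact.

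**Cases (A1) and (A2).** With $v$ as in Proposition 4.1, inequality (P) gives
$$
\|u-u_\Omega\|_p\le2\|u-v\|_p+\|v-v_\Omega\|_p\le C\mathcal E^\varepsilon(u)^{1/p}.
$$
If $\|u_\varepsilon\|_\varepsilon$ is bounded, the corresponding $v_\varepsilon$ are bounded in $H$ and $\|u_\varepsilon-v_\varepsilon\|_p\to0$. So compactness of the embedding implies (AC).

**Case (A3).** We first prove (AC). Let $u_\varepsilon$ converge weakly along a sequence. For $\chi\in C_c^\infty(\Omega)$, condition (L) gives $G_\varepsilon(\chi u_\varepsilon)\le C_\chi(G_\varepsilon u_\varepsilon+|u_\varepsilon|)$. Thus $\chi u_\varepsilon$ is bounded in $Y_\varepsilon$. By Theorem 4.2(ii), $u_\varepsilon$ converges in $L^p_{\rm loc}(\Omega)$.

Since the boundary is continuous, each boundary point lies in a ball $B$ for which there are a unit vector $e$ and $t_0>0$ such that
$$
\overline U+te\subset\Omega\qquad\text{for }0<t\le t_0,\qquad\text{where }U=\Omega\cap B.
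$$
It suffices to prove that $(u_\varepsilon)$ is precompact in $L^p(U)$.

Let $h^*=h-2(h\cdot e)e$ and $A_\varepsilon^+=A_\varepsilon\cap\{h\cdot e>0\}$. Radiality and (2.1) give
$$
\int_{A_\varepsilon^+}\big(D_{u_\varepsilon}(h)+D_{u_\varepsilon}(h^*)\big)^p\nu_\varepsilon\,dh\le2^{p-1}\mathcal E^\varepsilon(u_\varepsilon),\qquad
\int_{A_\varepsilon^+}(2h\cdot e)^p\nu_\varepsilon\,dh=2^{p-1}K_{d,p}m_\varepsilon .
$$
Hence some $h\in A_\varepsilon^+$ satisfies $D_{u_\varepsilon}(h)+D_{u_\varepsilon}(h^*)\le Ct$, where $t=2h\cdot e\in(0,2r_\varepsilon)$. Since $h-h^*=te$, estimate (4.2) yields
$$
\|u_\varepsilon(\cdot+te)-u_\varepsilon\|_{L^p(\Omega\cap(\Omega-te))}\le Ct.
$$
Fix $0<\delta<t_0/2$. For small $\varepsilon$, some multiple $s_\varepsilon=nt$ lies in $[\delta,2\delta]$. Summing over the $n$ steps, all of which stay in $\Omega$, we obtain
$$
\|u_\varepsilon(\cdot+s_\varepsilon e)-u_\varepsilon\|_{L^p(U)}\le2C\delta,
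$$
with $C$ independent of $\delta$.

The set $\overline U+[\delta,2\delta]e$ is a compact subset of $\Omega$. By local convergence and continuity of translations, the functions $u_\varepsilon(\cdot+s_\varepsilon e)$ form a precompact set in $L^p(U)$. As $\delta$ is arbitrary, $(u_\varepsilon)$ is totally bounded in $L^p(U)$. This proves (AC).

Finally, suppose that (P) holds and (RP) fails. Then there is a sequence with mean zero, $\|u_\varepsilon\|_p=1$ and $\mathcal E^\varepsilon(u_\varepsilon)\to0$. By (AC), Lemma 3.3 and Theorem 3.6, a subsequence converges to some $u\in H$ with $u_\Omega=0$, $\|u\|_p=1$ and $\mathcal E^0(u)=0$. This contradicts (P). ∎

## 5. Convergence of weak solutions

### 5.1. General data

For $\varepsilon\ge0$ put $Q_\varepsilon(u,v)=\mathcal E^\varepsilon(u,v)+\lambda\int_\Omega\psi(u)v$. We treat three settings at once.

| Setting | Hypothesis | $V_\varepsilon$ | $V$ |
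|---|---|---|---|
| (N) | $\lambda>0$ | $X_\varepsilon$ | $H$ |
| (N$^\perp$) | $\lambda=0$, $\Omega$ has finite measure, (RP) holds | $\{v\in X_\varepsilon:v_\Omega=0\}$ | $\{v\in H:v_\Omega=0\}$ |
| (D) | $\lambda>0$, or (RF) holds | $Y_\varepsilon$ | $Y$ |

In the two Neumann settings we assume that the kernels are radial or that $H=W$, and we put $g_\varepsilon=g=0$. In (D), the Dirichlet data $g_\varepsilon\in X_\varepsilon$ converge strongly to some $g\in H$. For instance, one may take $g_\varepsilon=g\in W^{1,p}(\mathbb R^d)$.

Given $F_\varepsilon\in V_\varepsilon'$ and $F\in V'$, the weak formulations are
$$
u_\varepsilon\in g_\varepsilon+V_\varepsilon,\qquad Q_\varepsilon(u_\varepsilon,v)=F_\varepsilon(v)\quad\text{for all }v\in V_\varepsilon, \tag{5.1}
$$
$$
u\in g+V,\qquad Q_0(u,v)=F(v)\quad\text{for all }v\in V. \tag{5.2}
$$
In the Neumann settings, $F_\varepsilon$ comprises both the source and the complement datum. In (N$^\perp$), if $F_\varepsilon\in X_\varepsilon'$ satisfies the compatibility condition $F_\varepsilon(1)=0$, then (5.1) holds for all $v\in X_\varepsilon$.

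**Theorem 5.1.** *In each setting, (5.2) has a unique solution, and so does (5.1) for small $\varepsilon$. Moreover, $u_\varepsilon\to u$ strongly if and only if*
$$
F_{\varepsilon_n}(v_n)\to F(v)\quad\text{whenever }\varepsilon_n\to0\text{ and }v_n\in V_{\varepsilon_n}\text{ converges weakly to }v. \tag{5.3}
$$

*Proof.* We use three properties.

1. *Weak limits of elements of $V_\varepsilon$ belong to $V$.* In the Neumann settings this follows from Theorem 3.6 or Lemma 3.3. In (D) it follows from Lemma 3.3 applied on $\mathbb R^d$.
2. *Every element of $V$ is a strong limit of elements of $V_\varepsilon$.* In the Neumann settings use Lemma 3.4(i), subtracting the means in (N$^\perp$). In (D) use the zero extension.
3. *We have $\|v\|_\varepsilon^p\le CQ_\varepsilon(v)$ on $V_\varepsilon$.* This holds by hypothesis. By property 2, also $\|v\|_0^p\le CQ_0(v)$ on $V$.

The functional $v\mapsto\frac1pQ_\varepsilon(g_\varepsilon+v)-F_\varepsilon(v)$ is continuous, convex and coercive on the reflexive space $V_\varepsilon$. A minimizer gives a solution of (5.1), and (2.3) gives uniqueness. The same argument applies to (5.2).

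Since strong convergence implies convergence in $L^p(\Omega)$, Lemma 3.4(ii) also holds for $Q_\varepsilon$. If $u_\varepsilon\to u$ strongly, it gives
$$
F_{\varepsilon_n}(v_n)=Q_{\varepsilon_n}(u_{\varepsilon_n},v_n)\to Q_0(u,v)=F(v).
$$

Conversely, assume (5.3). Then $\limsup\|F_\varepsilon\|_{V_\varepsilon'}<\infty$. Otherwise there would be $v_n$ with $\|v_n\|_{\varepsilon_n}\to0$ and $F_{\varepsilon_n}(v_n)=1$. Testing (5.1) with $u_\varepsilon-g_\varepsilon$ and using property 3 gives
$$
Q_\varepsilon(u_\varepsilon)\le C\big(1+Q_\varepsilon(u_\varepsilon)^{1/p}+Q_\varepsilon(u_\varepsilon)^{1/p'}\big).
$$
Thus $Q_\varepsilon(u_\varepsilon)$ is bounded, and so is $\|u_\varepsilon\|_\varepsilon$.

By property 2, choose $w_\varepsilon\in g_\varepsilon+V_\varepsilon$ converging strongly to $u$, and put $z_\varepsilon=u_\varepsilon-w_\varepsilon\in V_\varepsilon$. Every sequence $\varepsilon\to0$ has a subsequence along which $z_\varepsilon$ converges weakly, to some $z\in V$. Along this subsequence,
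$$
Q_\varepsilon(u_\varepsilon,z_\varepsilon)-Q_\varepsilon(w_\varepsilon,z_\varepsilon)=F_\varepsilon(z_\varepsilon)-Q_\varepsilon(w_\varepsilon,z_\varepsilon)\to F(z)-Q_0(u,z)=0.
$$
By (2.3) and property 3, $\|z_\varepsilon\|_\varepsilon\to0$. Hence $u_\varepsilon\to u$ strongly. ∎

**Remark 5.2.** (i) Condition (5.3) holds for
$$
F_\varepsilon(v)=\int_\Omega f_\varepsilon v+\mathcal E^\varepsilon(\varphi_\varepsilon,v)
$$
if $f_\varepsilon$ converges in $L^{p'}(\Omega)$ and $\varphi_\varepsilon$ converges strongly. Weak convergence of $f_\varepsilon$ in $L^{p'}(\Omega)$ suffices under (AC). It also suffices in (D) when $|\Omega|<\infty$ and the kernels are as in Theorem 4.2(ii).

(ii) Under (AC), this includes the Neumann data $\mathcal N_\varepsilon\varphi$ of [F1], where $\Omega$ is bounded, $\varphi\in C_b^2(\mathbb R^d)$ and $L_\varepsilon\varphi$ is uniformly bounded. By the Gauss–Green formula [F1, Appendix B], these data act as
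$$
v\mapsto\mathcal E^\varepsilon(\varphi,v)-\int_\Omega vL_\varepsilon\varphi.
$$
The constant family $\varphi$ converges strongly, because $\|\varphi-\chi\varphi\|_\varepsilon\to0$ for a cut-off $\chi$ equal to $1$ near $\overline\Omega$. Testing with $C_c^\infty(\Omega)$ then shows that $L_\varepsilon\varphi$ converges weakly in $L^{p'}(\Omega)$.

(iii) If $Y=W_0^{1,p}(\Omega)$, one may replace $Y_\varepsilon$ by the closure of $C_c^\infty(\Omega)$ in $X_\varepsilon$. Properties 1–3 remain valid by Lemma 3.4(i).

### 5.2. Characterization of stability

**Lemma 5.3.** *Let $Z$ be a closed subspace of $W$ and let $w\in Z$. There are $u_k\in Z$ and $f_k\in L^{p'}(\Omega)$ such that $u_k\rightharpoonup w$ in $W$ and $Q_0(u_k,v)=\int_\Omega f_kv$ for all $v\in Z$.*

*Proof.* Let $u_k$ minimize $Q_0(u)+k\|u-w\|_p^p$ over $Z$. The equation holds with $f_k=k\psi(w-u_k)$. The bound $Q_0(u_k)+k\|u_k-w\|_p^p\le Q_0(w)$ gives the convergence. ∎

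**Theorem 5.4.** *Let $\Omega$ be open and let the kernels be radial.*

*(i) The Neumann problem is stable if and only if $H=W$ and, in the case $\lambda=0$, (RP) holds.*

*(ii) It is completely stable if and only if it is stable and (AC) holds.*

*(iii) In the setting (D), the Dirichlet problem is stable if and only if $Y=W^{1,p}_0(\Omega)$.*

*Proof.* In each case sufficiency follows from Theorem 5.1 and Remark 5.2(i). We prove necessity.

(i) Assume stability. We first note that local solutions are unique, up to constants if $\lambda=0$. For $\lambda>0$ this follows from (2.3). For $\lambda=0$, two solutions differ by a function $w$ with $\nabla w=0$. Solvability gives $\int_\Omega fw=0$ for every $f$ of mean zero, so $w$ is constant.

Since $Q_\varepsilon(u_\varepsilon)=\int_\Omega fu_\varepsilon$ is bounded, Theorem 3.6 shows that every local solution belongs to $H$. Here we use that constants lie in $H$ when $|\Omega|<\infty$. Apply Lemma 5.3 with $Z=W$. If $\lambda=0$, testing with $1$ shows that $f_k$ has mean zero. Thus every $w\in W$ is a weak limit of elements of $H$, and $H=W$.

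Now let $\lambda=0$ and suppose that (RP) fails. There are $\varepsilon_n\to0$ and $v_n\in X_{\varepsilon_n}$ of mean zero with $\mathcal E^{\varepsilon_n}(v_n)\le1$ and $\|v_n\|_p\to\infty$. By the uniform boundedness principle, $\int_\Omega fv_n$ is unbounded for some $f\in L^{p'}(\Omega)$, which we may take of mean zero. But the corresponding solutions satisfy
$$
\Big|\int_\Omega fv_n\Big|=|\mathcal E^{\varepsilon_n}(u_{\varepsilon_n},v_n)|\le\mathcal E^{\varepsilon_n}(u_{\varepsilon_n})^{1/p'}=\Big(\int_\Omega fu_{\varepsilon_n}\Big)^{1/p'}\le C,
$$
which is a contradiction.

(ii) Assume complete stability, and let $v_\varepsilon$ converge weakly along a sequence. By Theorem 3.6 and Lemma 3.4(i), we may subtract a strongly convergent family and assume that the limit is $0$. Put $f_\varepsilon=\psi(v_\varepsilon)$. If $\lambda=0$, first subtract from $v_\varepsilon$ its mean, which tends to zero, and then subtract from $f_\varepsilon$ its mean.

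Every subsequence has a further subsequence along which $f_\varepsilon\rightharpoonup f$ in $L^{p'}(\Omega)$. The solutions $u_\varepsilon$ with sources $f_\varepsilon-f$ tend to $0$ in $L^p(\Omega)$. Hence $Q_\varepsilon(u_\varepsilon)=\int_\Omega(f_\varepsilon-f)u_\varepsilon\to0$, and
$$
\|v_\varepsilon\|_p^p=\int_\Omega f_\varepsilon v_\varepsilon=\int_\Omega fv_\varepsilon+Q_\varepsilon(u_\varepsilon,v_\varepsilon)\to0.
$$
This proves (AC).

(iii) By Theorem 5.1, stability forces every solution in $Y$ with source in $L^{p'}(\Omega)$ to belong to $W^{1,p}_0(\Omega)$. Lemma 5.3 with $Z=Y$ gives $Y=W^{1,p}_0(\Omega)$. ∎

*Proof of Theorems 1.1 and 1.2.* Theorem 1.1 follows from Theorems 5.1 and 5.4. Theorem 1.2 follows from Theorems 5.4 and 4.3. ∎

## 6. Counterexamples

In each example, the constant in front of the kernel is fixed by the normalization in (L).

**Counterexample 6.1 (Theorem 3.6 fails for non-radial kernels).** Let $d=2$ and $p>2$. Put
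$$
\Gamma=\{2x_2<x_1<3x_2\},\qquad\Omega_\pm=\pm(\Gamma\cap B_1),\qquad\Omega=\Omega_+\cup\Omega_-.
$$
By Morrey's inequality on $\Omega_\pm$, the two pieces of any element of $H$ take the same value at $0$. Thus $1_{\Omega_+}\in W\setminus H$. For radial kernels, the limit problem therefore couples the two components through a single point.

Now let $\nu_\varepsilon=c_\varepsilon1_{\Sigma_\varepsilon}$, where $\Sigma_\varepsilon$ is the union of the discs of radius $\varepsilon^p$ centred at $\pm\varepsilon e_1$ and $\pm\varepsilon e_2$. Then $\Phi(\xi)=\frac12(|\xi_1|^p+|\xi_2|^p)$ and $\|\nu_\varepsilon\|_{L^1}\le C\varepsilon^{-p}$. Let $u_\varepsilon$ be the indicator of $\Omega_+\cup(\Omega_++\Sigma_\varepsilon)$. Then $G_\varepsilon u_\varepsilon=0$ on $\Omega_+$.

Suppose that $u_\varepsilon$ or $G_\varepsilon u_\varepsilon$ is nonzero at some $y\in\Omega_-$. Then $x-y\in\Sigma_\varepsilon\cup(\Sigma_\varepsilon+\Sigma_\varepsilon)$ for some $x\in\Omega_+$. We also have $x-y\in\Gamma$ and $|y|\le|x-y|$. The cone $\overline\Gamma$ meets the axes and the diagonals only at $0$. For small $\varepsilon$ this forces $|y|\le2\varepsilon^p$.

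Hence $u_\varepsilon\to1_{\Omega_+}$ in $L^p(\Omega)$ and $\mathcal E^\varepsilon(u_\varepsilon)\le C\varepsilon^{-p}\varepsilon^{2p}\to0$. The weak limit does not belong to $H$.

**Counterexample 6.2 (dimension one).** This resonance goes back to [BBM]; see also [P1]. Let $\Omega=(0,1)$ and
$$
\nu_n=c_n1_{\{||h|-1/n|<n^{-3}\}},\qquad u_n(x)=\sin(2\pi nx).
$$
Then $\|\nu_n\|_{L^1}\le Cn^p$, and $|u_n(x+h)-u_n(x)|\le2\pi n^{-2}$ on the support of $\nu_n$. So the energy of $u_n$ is $O(n^{-p})$, and (RP) fails.

By Theorem 5.4, the Neumann problem with $\lambda=0$ is not stable. In particular, the robust Poincaré inequality of [F1] requires $d\ge2$ or an additional condition on the kernels.

**Counterexample 6.3 (Theorem 1.2 fails for general radial kernels).** *For every $d\ge2$ and $1<p<\infty$ there are a bounded connected open set with $H=W$ and $W\hookrightarrow L^p(\Omega)$ compact, and a radial family, for which the Neumann problem with $\lambda=0$ is not stable.*

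*The set.* We use a domain of the classical rooms-and-passages type (cf. [M]). For large $k$ put
$$
\ell_k=4^{-k},\qquad\rho_k=\ell_k/10,\qquad\delta_k=\rho_k^{2p+1}.
$$
Let $I_k\subset J_k$ be the open cubes in $\mathbb R^{d-1}$ centred at $2^{-k}e_1$, with volumes $\delta_k^d$ and $\delta_k^{d-1}$ respectively. Define
$$
S_k=I_k\times[0,\ell_k),\qquad R_k=J_k\times(\ell_k-\delta_k,\ell_k),\qquad M_k=S_k\cup R_k.
$$
Let $\Omega_0=(-1,1)^{d-1}\times(-1,0)$ and $\Omega=\Omega_0\cup\bigcup_kM_k$. This set is open, bounded and connected.

*The local theory.* Let $w\in W$ vanish on $\Omega_0$. Integration along vertical lines gives
$$
\int_{S_k}|w|^p\le\ell_k^p\int_{S_k}|\nabla w|^p,\qquad\int_{S_k\cap R_k}|w|^p\le\delta_k\ell_k^{p-1}\int_{S_k}|\nabla w|^p.
$$
Since $|S_k\cap R_k|=\delta_k|R_k|$, the Poincaré inequality on the cube $R_k$ gives
$$
\int_{R_k}|w|^p\le C\delta_k^{-1}\Big(\int_{S_k\cap R_k}|w|^p+\delta_k^p\int_{R_k}|\nabla w|^p\Big).
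$$
Altogether,
$$
\int_{M_k}|w|^p\le C\ell_k^{p-1}\int_{M_k}|\nabla w|^p. \tag{6.1}
$$

Fix a bounded linear extension operator from $W^{1,p}(\Omega_0)$ to $W^{1,p}(\mathbb R^d)$. For $u\in W$, let $\bar u$ be the extension of $u|_{\Omega_0}$ and put $w=u-\bar u$. Then
$$
u=\bar u+\sum_kw1_{M_k}\quad\text{in }W.
$$
Each term is the restriction of a function in $W^{1,p}(\mathbb R^d)$. For $w1_{M_k}$, extend $w$ from the Lipschitz domain $\Omega_0\cup M_k$, and multiply by a cut-off equal to $1$ on $M_k$ and to $0$ on the other $M_j$. Thus $H=W$.

Each term also defines a compact operator $W\to L^p(\Omega)$, and by (6.1) the series converges in operator norm. So the embedding is compact. As $\Omega$ is connected, the Poincaré inequality holds in $W$.

*The kernels.* Let $\nu_k=c_k1_{\{\rho_k<|h|<\rho_k+\delta_k\}}$, so that $\|\nu_k\|_{L^1}\le\rho_k^{-p}$. Write $\mathcal E^{(k)}$ and $G_k$ for the associated objects. Let $z_k$ be the centre of $R_k$, and let $u_k$ be the indicator of
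$$
Z_k=R_k\cup\big\{y:\ \big||y-z_k|-\rho_k\big|<2d\delta_k\big\}.
$$
Every jump from $R_k$ lands in $Z_k$, so $G_ku_k=0$ on $R_k$. Also $G_ku_k=0$ outside $B_{3\rho_k}(z_k)$, and this ball meets $\Omega$ only in $M_k$.

Every line meets $Z_k$ in a set of length at most $C(\rho_k\delta_k)^{1/2}=C\rho_k^{p+1}$. By (2.1),
$$
\mathcal E^{(k)}(u_k)\le2\int\nu_k(h)\int_{S_k}\big(u_k(x)+u_k(x+h)\big)\,dx\,dh\le C\rho_k^{-p}\,\delta_k^d\,\rho_k^{p+1}=C\rho_k|R_k|.
$$
On the other hand, $u_k=1$ on $R_k$ and $u_k=0$ on $\Omega_0$. Hence $\|u_k-(u_k)_\Omega\|_p^p\ge2^{-p}|R_k|$. Since $\rho_k\to0$, inequality (RP) fails, and Theorem 5.4 shows that the problem is not stable. ∎

On this same set, Theorem 1.2 gives complete stability for the fractional $p$-Laplacian. Without absorption, stability on a rough set therefore depends on the radial profile of the kernels. With absorption, Theorem 1.1 shows that it does not.
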